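\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{universality}{Universality Theorem}
\newtheorem*{smallone}{Theorem~\ref{thm:small} (first part)}
\newtheorem*{smalltwo}{Theorem~\ref{thm:small} (second part)}
\newtheorem*{hardagain}{Theorem~\ref{thm:hard}}
\newtheorem*{patternagain}{Theorem~\ref{thm:pattern}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ztop}{Z^{\operatorname{top}}}
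\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}

\title[Universality for poles of topological zeta functions]{A universality theorem for poles of\\ topological zeta functions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the cancellation problem for the topological zeta function of a matroid or a hyperplane arrangement: which candidate poles are actual poles? We prove that this problem is universal. Every projective hypersurface over $\QQ$ is the cancellation locus of a single candidate, in a linear family of multiplicities on a fixed arrangement. The existence of a cancellation in a linear family is undecidable for arrangements in $\CC^3$ and for reduced arrangements in $\CC^4$, and both dimensions are optimal. For a single reduced arrangement the problem is complete for the counting class $\CeP$. Finally, any finite set of candidates in $(-1,0)$ can be made to cancel in any prescribed pattern.
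\end{abstract}

\maketitle

\section{Introduction}

Denef and Loeser \cite{DL} attached to every complex polynomial a rational function, its topological zeta function, whose poles are the subject of the monodromy conjecture. For a product of linear forms this function depends only on the matroid of the forms. Van der Veer \cite{vdV} and Jensen, Kutler, and Usatine \cite{JKU} extended it to arbitrary matroids, and Ferroni and Vecchi \cite{FV} recently found closed formulas for it. One of them, \cite[Proposition~4.4]{FV}, will serve as our definition. All matroids in this paper are loopless, and $\NN=\{0,1,2,\dots\}$.

\begin{definition}\label{def:zeta}
The \emph{topological zeta function} of a matroid $\M$ is
\[
\Ztop_\M(s)=\sum_{\varnothing=F_0\lessdot\cdots\lessdot F_\ell}\ \prod_{i=1}^{\ell}\frac{-s\,|F_i\setminus F_{i-1}|}{\rk F_i+|F_i|s},
\]
where the sum runs over the saturated chains of flats of all lengths $\ell\geq0$. A \emph{candidate} is a number $-\rk F/|F|$, where $F$ is a \emph{connected flat}, that is, a nonempty flat such that $\M|F$ is connected. A candidate \emph{cancels} if it is not a pole of $\Ztop_\M(s)$.
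\end{definition}

Given a vector of multiplicities $a\in\ZZ_{>0}^E$, we write $\M(a)$ for the matroid in which each element $e$ of the ground set $E$ is replaced by $a_e$ parallel copies. If $\M$ is realized by linear forms $f_e$, then $\Ztop_{\M(a)}$ is the zeta function of $\prod_e f_e^{a_e}$. Simple matroids correspond to reduced arrangements, connected matroids to indecomposable ones, and connected flats to dense edges.

Every pole is a candidate. For an arrangement, every candidate gives a monodromy eigenvalue, by Budur, Musta\c{t}\u{a}, and Teitler \cite{BMT}. It is even a root of the Bernstein--Sato polynomial, by the recent work of Davis and Yang \cite{DY} and of Wu \cite{Wu}. Thus the monodromy conjectures for arrangements were proved without determining the poles. The problem of determining them is raised in \cite[\S1.1]{BSY}, and again in \cite[Remark~4.5]{FV}, where it is called the \emph{cancellation problem}.

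The model for a solution is the theorem of Veys \cite{Veys}, which reads off the poles for a plane curve from its resolution graph. In higher dimension there are criteria for some of the poles of the finer motivic zeta function \cite{Rod,BLSZ}. For a connected matroid of rank $r$ on $n$ elements, the basic case is the candidate $-r/n$. Budur, Saito, and Yuzvinsky \cite{BSY} showed that it is a pole for reduced arrangements in $\CC^3$. In an appendix to their paper, Veys gave examples in which it cancels: a non-reduced one in $\CC^3$ and a reduced one in $\CC^5$. One could hope that such examples are rare enough to be classified.

Our main result says that classifying them is as hard as solving all Diophantine equations. We name it by analogy with Mn\"ev's theorem on realization spaces \cite{Mnev}.

\begin{universality}
Let $P\in\ZZ[z_1,\dots,z_k]$ be a nonzero homogeneous polynomial. There exist a simple connected matroid $\M$, representable over $\QQ$, and linear forms $a_e(z)$, $e\in E$, with positive integer coefficients, with the following property. Let $z\in\NN^k\setminus\{0\}$, and let $r$ and $n$ be the rank and the size of $\M(a(z))$. Then the ground set is the only connected flat of $\M(a(z))$ with candidate $-r/n$, and
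\[
-r/n\ \text{ cancels}\quad\Longleftrightarrow\quad P(z)=0.
\]
\end{universality}

In geometric terms, only one divisor of the resolution along the dense edges produces this candidate, so no cancellation between different divisors is involved.

The rank in the Universality Theorem grows with $P$. If we allow other candidates, the same behavior appears as soon as cancellation is possible at all. For $a=(a_0,\dots,a_m)$, the matroid $\U_{3,m+1}(a)$ describes $m+1$ generic planes in $\CC^3$ with multiplicities $a$. Let $\B(a)$ be the simple matroid of rank $4$ formed by $2a_0$ general points on a line in $\mathbb{P}^3$, together with $a_i$ general points on the $i$-th of $m$ planes through that line.

\begin{theorem}\label{thm:small}
\leavevmode
\begin{enumerate}
\item[(i)] No candidate cancels for a complex arrangement of rank at most $2$, or for a reduced complex arrangement of rank $3$.
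\item[(ii)] From any $P\in\ZZ[y_1,\dots,y_k]$ one can compute $l\geq k$ and an affine-linear map $a\colon\NN^l\to\ZZ_{>0}^{m+1}$ with the following property. For each of the families $\U_{3,m+1}(a(z))$ and $\B(a(z))$, the set of $z$ for which some candidate cancels projects bijectively onto $\{y\in\NN^k : P(y)=0\}$.
\end{enumerate}
\end{theorem}

Part (i) is essentially contained in \cite{Veys,BSY}, and we state it to show that part (ii) is sharp. By the negative solution of Hilbert's tenth problem \cite{Mat}, part (ii) implies that \emph{no algorithm decides whether such a family of arrangements in $\CC^3$, or of reduced arrangements in $\CC^4$, contains a member with a cancellation}.

For a single matroid one can always compute $\Ztop_\M$, and the question is whether some criterion avoids this exponential sum. Recall that $\CeP$ is the class of decision problems reducible to the following one: do two given Boolean circuits have the same number of satisfying assignments?

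\begin{theorem}\label{thm:hard}
Deciding whether a given candidate cancels, for the matroid of a given integer matrix, is $\CeP$-complete under polynomial-time many-one reductions. This remains true for the candidate $-r/n$ of simple connected matroids whose rank $r$ and size $n$ are coprime.
\end{theorem}

In particular, it is $\mathsf{NP}$-hard to decide whether $-r/n$ is a pole. Moreover, $\CeP$ is not contained in the polynomial hierarchy unless the hierarchy collapses \cite{TO}. Barring such a collapse, the poles cannot be characterized by any efficiently checkable condition preceded by a bounded number of quantifiers over flats, chains of flats, or minors.

Our last result concerns many candidates at once.

\begin{theorem}\label{thm:pattern}
Let $\mathcal C$ be a finite set of rational numbers in $(0,1)$, and let $\varnothing\neq\mathcal S\subseteq\mathcal C$. There exist $0<\gamma<\beta<\min\mathcal C$ and a simple connected matroid, representable over $\QQ$, whose set of candidates is $-(\mathcal C\cup\{1,\beta,\gamma\})$ and for which exactly the candidates in $-\mathcal S$ cancel.
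\end{theorem}

Taking $\mathcal S=\mathcal C$ gives reduced indecomposable arrangements with arbitrarily many candidates and only three poles.

\section{The proof of the Universality Theorem}

We refer to \cite{Oxley} for matroid theory. The idea of the proof is to allow multiplicities of both signs. A suitably weighted line then contributes nothing to the zeta function, although it contains a point of arbitrary weight. Placing such points on hyperplanes adds prescribed terms to a residue that would otherwise be zero. Series extensions remove the negative weights at the end.

\subsection{Weights}
Let $\M$ have rank $r$ and let $p=(p_e)_{e\in E}$ be variables. We write
\[
p(S)=\sum_{e\in S}p_e,\qquad x(t)=\frac{t}{1-t},\qquad x_e=x(p_e),\qquad x^S=\prod_{e\in S}x_e .
\]
Define rational functions $Y_F$, indexed by the flats, by $Y_\varnothing=1$ and
\begin{equation}\label{eq:rec}
(\rk F-p(F))\,Y_F=\sum_{G\lessdot F}p(F\setminus G)\,Y_G .
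\end{equation}
Note that $Y_F$ depends only on $\M|F$. Put
\[
Z_\M(p)=\sum_F Y_F,\qquad N_\M(p)=\sum_{F\neq E}(r-\rk F)\,Y_F,\qquad W_\M(u)=\sum_F u^{\rk F}\,Y_F .
\]
None of these changes when an element is split into parallel elements of the same total weight. By Definition~\ref{def:zeta} we have $\Ztop_{\M(a)}(-t)=Z_\M(ta)$. For numerical weights, we call a flat $F$ \emph{tight} if $p(F)=\rk F$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] We have $W_\M'(1)=p(E)\,W_\M(1)$. Equivalently, $N_\M=(r-p(E))\,Z_\M$.
\item[(b)] If $\M|F=\M|F_1\oplus\M|F_2$, then $Y_F=Y_{F_1}Y_{F_2}$. Hence $W$ is multiplicative on direct sums, and $Y_F=x^F$ when $F$ is independent.
\item[(c)] The function $Y_F$ is regular at every point $p$ at which no connected flat contained in $F$ is tight.
\item[(d)] If $\T$ is the truncation of $\M$ to rank $R$, then $N_\T=[u^{R-1}]\,W_\M(u)/(1-u)^2$.
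\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed flat $G$, the sets $F\setminus G$ with $G\lessdot F$ partition $E\setminus G$. Summing \eqref{eq:rec} over $F$ therefore gives $\sum_F(\rk F-p(E))Y_F=0$, which is (a). For (b), by induction the right side of \eqref{eq:rec} equals $(\rk F_1-p(F_1)+\rk F_2-p(F_2))Y_{F_1}Y_{F_2}$. Part (c) follows by induction, using \eqref{eq:rec} if $F$ is connected and (b) otherwise. Finally, the proper flats of $\T$ are the flats of $\M$ of rank less than $R$, with the same restrictions. This gives (d).
\end{proof}

\begin{lemma}\label{lem:poles}
Suppose that $r\geq2$. Let $n=a(E)$ and $N(t)=N_\M(ta)$, and let $\beta$ be the least ratio $\rk F/a(F)$ of a proper connected flat.
\begin{enumerate}
\item[(a)] If $\alpha$ is a pole of $N(t)$, then $-\alpha$ is a pole of $\Ztop_{\M(a)}$. The converse holds if $\alpha\neq r/n$.
\item[(b)] If no proper connected flat has ratio $r/n$, then $-r/n$ is a pole of $\Ztop_{\M(a)}$ if and only if $N(r/n)\neq0$.
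\item[(c)] The number $-\beta$ is a pole of $\Ztop_{\M(a)}$. If $r/n<\beta$, then so is $-r/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ztop_{\M(a)}(-t)=N(t)/(r-nt)$, so (a) and (b) follow from Lemma~\ref{lem:basic}. Every nonempty proper flat $F$ has ratio at least $\beta$, since its components do. By \eqref{eq:rec}, the function $Y_F(ta)$ is then positive and increasing on $(0,\beta)$, and it tends to infinity at $\beta$ if $F$ has ratio $\beta$. So $N(t)$ is positive on $(0,\beta)$ and has a pole at $\beta$.
\end{proof}

\subsection{Relaxations and series extensions}
We need to know how $N_\M$ changes under two operations.

\begin{lemma}\label{lem:relax}
Let $\T$ be obtained from $\M$ by relaxing distinct circuit-hyperplanes $C_1,\dots,C_J$, and put $Q_j=r-p(C_j)$. Then
\[
N_\M=N_\T+\sum_{j=1}^J\frac{Q_j}{Q_j-1}\,x^{C_j}.
\]
\end{lemma}

\begin{proof}
Relaxing $C=C_j$ replaces the hyperplane $C$ by the independent hyperplanes $C\setminus e$, $e\in C$. The other proper flats and their restrictions do not change. Apply the identity $\sum_F(\rk F-p(C))Y_F=0$ of Lemma~\ref{lem:basic}(a) to the circuit $\M|C$ and to the free matroid on $C$. Subtracting, we get
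\[
(Q_j-1)\Bigl(Y_C-\sum_{e\in C}x^{C\setminus e}\Bigr)=Q_j\,x^C .\qedhere
\]
\end{proof}

The next proof identifies $N_\M$, on the hyperplane $p(E)=r$, with a multiple of Panzer's \emph{Hepp bound}. The expansion of the Hepp bound over flats, its duality, and its behavior under series extension are due to Panzer \cite{Pan}. We give a short derivation in our normalization.

\begin{lemma}\label{lem:series}
Suppose that $\M$ has no coloops. Let $\M'$, on the ground set $E'$, be obtained by replacing each $e\in E$ by a nonempty set $E_e$ of elements in series. Given weights $p'$ on $E'$, define $p$ by $1-p_e=\sum_{f\in E_e}(1-p'_f)$. On the hyperplane $p'(E')=\rk\M'$, which is the preimage of $p(E)=r$, we have the identity of rational functions
\[
\frac{N_{\M'}(p')}{\prod_{f\in E'}x(p'_f)}=\frac{N_\M(p)}{\prod_{e\in E}x(p_e)} .
\]
\end{lemma}

\begin{proof}
For arbitrary subsets $S\subseteq E$, define $y_S$ by $y_\varnothing=1$ and
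\[
(\rk S-p(S))\,y_S=\sum_{e\in S}p_e\,y_{S\setminus e}.
\]
Sum this over the sets $S$ with a given closure $F$. The closure of $S\setminus e$ is $F$ or a flat covered by $F$, so
\[
\sum_{\cl S=F}(\rk F-p(S))\,y_S=\sum_{\cl S=F}p(F\setminus S)\,y_S+\sum_{G\lessdot F}p(F\setminus G)\sum_{\cl S=G}y_S .
\]
Hence the sums $\sum_{\cl S=F}y_S$ satisfy \eqref{eq:rec}, and
\begin{equation}\label{eq:words}
Z_\M(p)=\sum_{S\subseteq E}y_S=\sum_{(e_1,\dots,e_j)}\ \prod_{i=1}^j\frac{p_{e_i}}{\rk S_i-p(S_i)} .
\end{equation}
Here the last sum runs over all sequences of distinct elements, and $S_i=\{e_1,\dots,e_i\}$. Multiply by $r-p(E)$ and restrict to the hyperplane $p(E)=r$. Only the orderings of all of $E$ survive, and we obtain
\[
N_\M(p)=\Bigl(\prod_{e\in E}p_e\Bigr)\sum_{\text{orderings}}\ \prod_{i=1}^{|E|-1}\frac{1}{\rk S_i-p(S_i)} .
\]
On this hyperplane, $\rk_{\M^*}(E\setminus S)-\sum_{e\notin S}(1-p_e)=\rk_\M S-p(S)$. Reversing the orderings therefore gives $N_\M(p)/x^E=N_{\M^*}(1-p)$. The same holds for $\M'$. Since the dual of $\M'$ is a parallel extension of $\M^*$, the lemma follows.
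\end{proof}

\subsection{The construction}
Let $\Delta$ be the simplex of all $z\in\QQ_{\geq0}^k$ with $z_1+\dots+z_k=1$. We first write $P$ as a sum of terms of the kind that appear in Lemma~\ref{lem:relax}.

\begin{lemma}\label{lem:poly}
Let $P$ be a nonzero homogeneous polynomial. There are integers $d\geq3$ and $J\geq1$, and affine functions $q_{j,i}\colon\Delta\to(0,2)\setminus\{1\}$ for $1\leq j\leq J$ and $1\leq i\leq 2d$, such that $\sum_i q_{j,i}=3d/2$ for each $j$ and
\[
\sum_{j=1}^J\prod_{i=1}^{2d}x(q_{j,i}(z))=\frac{P(z)}{D(z)},
\]
where $D$ is a polynomial that is positive on $\Delta$. All coefficients are rational.
\end{lemma}

\begin{proof}
Consider
\[
\varphi(v)=x\Bigl(\frac34+\frac v8\Bigr)\,x\Bigl(\frac34-\frac v8\Bigr)=1+\frac{32}{4-v^2},
\]
and let $v$ range over the functions $0$, $4$ and $\frac12\pm z_i$. For each of them the two arguments of $x$ lie in $(0,2)\setminus\{1\}$ and have sum $3/2$. Put $D_i=(4-(\frac12+z_i)^2)(4-(\frac12-z_i)^2)$, which is positive on $\Delta$. The $\QQ$-algebra generated by the functions $\varphi(v)$ contains $1/(4-(\frac12\pm z_i)^2)$. So it contains their product $1/D_i$ and their difference $2z_i/D_i$, and hence also $P/\prod_iD_i^{\deg P}$.

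Write this function as a rational combination of products of fewer than $d$ factors $\varphi(v)$, for some $d\geq3$. Since $\varphi(0)=9$ and $\varphi(4)=-5/3$, we can pad each product to exactly $d$ factors in such a way that its coefficient becomes positive. Now clear denominators, and repeat each product as many times as its coefficient indicates.
\end{proof}

\begin{proof}[Proof of the Universality Theorem]
Take $d$, $J$ and $q_{j,i}$ from Lemma~\ref{lem:poly}, and put $R=2d$.

\emph{Step 1: an auxiliary matroid.} Choose vectors $h$, $v_{j,i}$ and $w_{j,i}$ in $\QQ^R$, generic subject to the relations $\sum_i v_{j,i}=0$ for $1\leq j\leq J$. Let $\M_0$ be the matroid formed by $h$ and the ten-point lines
\[
L_{j,i}=\{v_{j,i}+c\,w_{j,i} : c=0,1,\dots,9\}.
\]
Put $C_j=\{v_{j,1},\dots,v_{j,R}\}$. We claim that the bases of $\M_0$ are the $R$-sets that have at most two points on each line and differ from every $C_j$.

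These conditions are clearly necessary. Suppose that $I$ satisfies them. For each $j$ there is an $i$ such that $I\cap L_{j,i}$ is empty or is a single point other than $v_{j,i}$, because otherwise $|I|=R$ would force $I=C_j$. Using this $v_{j,i}$ to satisfy the $j$-th relation, we can give the vectors in $I$ arbitrary values. Their determinant is therefore nonzero for a generic choice, which proves the claim.

It follows that $\M_0$ is simple, and that it is connected because it has a spanning circuit. Each $C_j$ is a circuit-hyperplane. Relaxing all of them gives the truncation $\T$, to rank $R$, of the direct sum of the point $h$ and the lines $L_{j,i}$. The proper connected flats of $\M_0$ are thus the points, the lines $L_{j,i}$, and the sets $C_j$.

\emph{Step 2: the weights.} Fix $z\in\Delta$. Give $h$ the weight $R$. Give the points of $L=L_{j,i}$ the weights
\[
q,\quad 2-q,\quad \underbrace{\tfrac27,\ \dots,\ \tfrac27}_{7},\quad -4,\qquad\text{where } q=q_{j,i}(z),
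\]
and where $v_{j,i}$ receives the weight $q$. Then
\[
p(L)=0\qquad\text{and}\qquad\sum_{e\in L}x_e=-2+7\cdot\tfrac25-\tfrac45=0 .
\]
The total weight is $R$, and $p(C_j)=3d/2\neq R-1$. So no proper connected flat is tight. Lemma~\ref{lem:basic}(a), applied to $L$, gives $\sum_{e\in L}x_e+2Y_L=0$, and hence $W_{\M_0|L}(u)=1$. By parts (b) and (d) of the same lemma,
\[
N_\T(p)=[u^{R-1}]\,\frac{1+x(R)\,u}{(1-u)^2}=R+(R-1)\frac{R}{1-R}=0 .
\]
Lemma~\ref{lem:relax}, with $Q_j=d/2$, now gives
\begin{equation}\label{eq:res}
N_{\M_0}(p)=\frac{d}{d-2}\cdot\frac{P(z)}{D(z)} .
\end{equation}

\emph{Step 3: removing the negative weights.} Let $\M$ be obtained from $\M_0$ by replacing each point of weight $-4$ by ten elements in series, each of weight $\frac12$. This matroid is simple, connected, and representable over $\QQ$. Call the new weights $p'$. They are positive and different from $1$, and they are related to $p$ as in Lemma~\ref{lem:series}. In particular, their sum is $r=\rk\M$.

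We check that no proper connected flat $F$ of $\M$ is tight. We may assume that $|F|\geq2$. The circuits of $\M$ are the full preimages of those of $\M_0$. Hence $F$ is the full preimage of a connected set $S$ of $\M_0$ with $|S|\geq2$, and $\rk F-p'(F)=\rk S-p(S)$. Since $F$ is a flat, $\cl S\setminus S$ consists of points of weight $-4$. If there are $c$ of them, then
\[
\rk F-p'(F)=\rk(\cl S)-p(\cl S)-4c .
\]
The flat $\cl S$ is connected. If it is a line, the right side is $2-4c\neq0$. If it is some $C_j$, then $c=0$ and the right side is $d/2-1\neq0$. If it is the ground set, the right side is $-4c$, and $c>0$ because $F$ is proper.

We may therefore evaluate the identity of Lemma~\ref{lem:series} at $p'$. By \eqref{eq:res}, $N_\M(p')=0$ if and only if $P(z)=0$.

\emph{Step 4: the multiplicities.} Each $p'_e$ is a positive affine function on $\Delta$. Let $\lambda$ be a common denominator of the values of these functions at the vertices. For $z\in\NN^k\setminus\{0\}$ put $|z|=z_1+\dots+z_k$ and $a_e(z)=\lambda|z|\,p'_e(z/|z|)$. These are linear forms with positive integer coefficients. Their sum is $n=\lambda|z|r$, so $(r/n)\,a(z)=p'(z/|z|)$. The theorem follows from Step 3 and Lemma~\ref{lem:poles}(b).
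\end{proof}

\section{Further applications of the weighted expansion}

\subsection{Undecidability in small rank}
We begin with the cases in which nothing cancels.

\begin{smallone}
No candidate cancels for a complex arrangement of rank at most $2$, or for a reduced complex arrangement of rank $3$.
\end{smallone}

\begin{proof}
Rank $1$ is trivial. In the other cases, if the matroid is connected then $-r/n$ is a pole by \cite[Propositions~1.5 and~1.8]{BSY}. It remains to see that the ratio of each proper connected flat is a pole of $N(t)$. In rank $2$ this is clear from $N(t)=2+\sum_ex(a_et)$. For a simple matroid of rank $3$,
\[
N(t)=3+x(t)\Bigl(2n+t\sum_{L}\frac{|L|(|L|-1)}{2-|L|t}\Bigr),
\]
where $L$ runs over the flats of rank $2$. This has a pole at each $2/|L|$, including $t=1$ if some $|L|=2$. If all $|L|\geq3$, the value of the bracket at $t=1$ is less than $2n-\sum_L|L|\leq0$, so $t=1$ is again a pole.
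\end{proof}

For the second part, we show that a single equation in unit fractions can encode any Diophantine equation.

\begin{lemma}\label{lem:egypt}
From $P\in\ZZ[y_1,\dots,y_k]$ one can compute $l\geq k$ and affine functions $b_1,\dots,b_\mu$ in $l$ variables, with $\mu\geq3$, with integer coefficients and without zeros on $\NN^l$, such that
\[
\Bigl\{z\in\NN^l : \frac1{b_1(z)}+\dots+\frac1{b_\mu(z)}=0\Bigr\}
\]
projects bijectively onto $\{y\in\NN^k : P(y)=0\}$.
\end{lemma}

\begin{proof}
We first find a combination of reciprocals of linear forms that vanishes to second order along a conic. Put
\[
\Phi(w,u,v)=\sum_{i=0}^3\sum_{j=1}^4\frac{c_{ij}\,(j-i)^3}{w+(i+j)u+ijv},\qquad c_{ij}=(-1)^{i+j}\binom3i\binom3{j-1}.
\]
For $w=1$ the denominator is $q+ij\delta$, where $q=(1+iu)(1+ju)$ and $\delta=v-u^2$. We expand
\[
\frac1{q+ij\delta}=\frac1q-\frac{ij\,\delta}{q^2}+\frac{i^2j^2\delta^2}{q^2(q+ij\delta)} .
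\]
With $g_i=i/(1+iu)$ we have $g_j-g_i=(j-i)/q$, and so
\[
\frac{(j-i)^3}{q}=(j-i)^2(g_j-g_i),\qquad \frac{ij(j-i)^3}{q^2}=ij(j-i)(g_i^2+g_j^2)-2i^2j^2(g_j-g_i).
\]
Each right side is a sum of terms that are polynomials of degree at most $2$ in $i$ or in $j$. Summation against $c_{ij}$ takes a third difference in each variable, so it kills these terms. Hence $\Phi(1,u,v)=(v-u^2)^2\,\Psi(u,v)$, where $\Psi$ is regular at the origin and
\[
\Psi(0,0)=\sum_{i,j}c_{ij}(j-i)^3i^2j^2=432 .
\]
Fix a rational $\varepsilon\in(0,1)$ such that $\Psi>0$ on $[0,\varepsilon]^2$. For $U,V\geq0$ and $w=1+2U+V$, homogeneity gives
\[
\Theta(U,V):=\Phi\bigl(w,\ \varepsilon(U+V),\ \varepsilon^2V\bigr)=\frac{\varepsilon^4(V-U^2)^2}{w^5}\,\Psi\Bigl(\frac{\varepsilon(U+V)}{w},\frac{\varepsilon^2V}{w}\Bigr).
\]
Thus $\Theta(U,V)\geq0$, with equality exactly when $V=U^2$.

Next we use the classical reduction to quadratic equations. Write $P=P_+-P_-$, where $P_\pm$ have nonnegative coefficients, and build their monomials by successive multiplications. A product $X$ of two variables $X'$ and $X''$ is defined, using two more new variables, by
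\[
X_1=(X')^2,\qquad X_2=(X'')^2,\qquad X_1+X_2+2X=(X'+X'')^2 .
\]
Then $P_\pm$ become affine functions $U_\pm$. We express their equality by $X_0=U_+^2$ and $X_0=U_-^2$, with one more new variable $X_0$. The result is a system $V_\nu=U_\nu^2$, where $U_\nu$ and $V_\nu$ are affine with nonnegative coefficients. Its solutions in $\NN^l$ project bijectively onto the zeros of $P$ in $\NN^k$.

On $\NN^l$ the system is equivalent to $\sum_\nu\Theta(U_\nu,V_\nu)=0$. The left side is a rational combination of reciprocals of positive affine functions. Absorb the nonzero coefficients into the denominators, and multiply all denominators by a common integer.
\end{proof}

The next lemma describes a class of matroids that includes $\B(a)$. We will use it again for Theorem~\ref{thm:pattern}.

\begin{lemma}\label{lem:book}
Let $\mathcal G$ be a family of $g$ disjoint subsets of $E$, each of size at least $R-1$, where $R\geq\max(4,2g)$. For each $G\in\mathcal G$, choose disjoint subsets of $E\setminus\bigcup\mathcal G$ of size at least $2$, called the blocks of $G$. Assume that blocks of different members of $\mathcal G$ share at most one element. Assume also that $E\setminus\bigcup\mathcal G$ has $R+1$ elements of which no two lie in a common block. Then there is a simple connected matroid of rank $R$ on $E$, representable over $\QQ$, with the following properties.
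\begin{enumerate}
\item[(a)] Its proper connected flats are the points, the sets $G\in\mathcal G$, of rank $R-2$, and the sets $G\cup B$, of rank $R-1$, where $B$ is a block of $G$. The other hyperplanes containing $G$ have the form $G\cup\{e\}$.
\item[(b)] The number $-1$ is a pole of its zeta function.
\item[(c)] Let $\alpha$ be the ratio of a member of $\mathcal G$, but not of $E$ or of any $G\cup B$. Then $-\alpha$ cancels if and only if
\[
\sum_{\substack{G\in\mathcal G\\ \alpha|G|=R-2}}\Bigl(2+\sum_{H\gtrdot G}x\bigl(\alpha\,|H\setminus G|\bigr)\Bigr)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assign to each $G$ its own pair of coordinates $\xi_G,\eta_G$ on $\QQ^R$. Define $V_e\subseteq\QQ^R$ by imposing $\xi_G=\eta_G=0$ if $e\in G$, and $\xi_G=i\,\eta_G$ whenever $e$ lies in the $i$-th block of some $G$. Each $V_e$ is nonzero. Represent $e$ by a generic vector of $V_e$. By Rado's theorem (see \cite{Oxley}), a set $I$ is independent if and only if $\dim\sum_{e\in S}V_e\geq|S|$ for all $S\subseteq I$.

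For nonempty $S$, the codimension of $\sum_{e\in S}V_e$ is a sum of contributions indexed by $\mathcal G$. The contribution of $G$ is $2$ if $S\subseteq G$. Otherwise it is $1$ if $S$ lies in some $G\cup B$, and $0$ if not. When $|S|\geq2$, at most one $G$ contributes. So $I$ is independent if and only if
\[
|I|\leq R,\qquad |I\cap G|\leq R-2,\qquad |I\cap(G\cup B)|\leq R-1
\]
for all $G$ and all blocks $B$ of $G$. Hence the matroid is simple, and its dependent proper flats are the sets $G$, the sets $G\cup B$, and the sets $G\cup\{e\}$ with $e$ in no block of $G$. This gives (a). The $R+1$ elements in the hypothesis form a spanning circuit, so the matroid is connected of rank $R$. Any $R-1$ of them form an independent hyperplane.

Now give every element the weight $t$. For $G\in\mathcal G$ and $H\gtrdot G$, the recursion \eqref{eq:rec} gives
\[
Y_G=\frac{c\,t\,x(t)^{R-3}}{R-2-|G|t},\qquad Y_H=\frac{|H\setminus G|\,t\,Y_G+c'\,t\,x(t)^{R-2}}{R-1-|H|t},
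\]
where $c$ and $c'$ are positive integers and $c$ depends only on $|G|$ and $R$. Only the independent hyperplanes contribute a pole of order $R-1$ to $N(t)$ at $t=1$, and each contributes $x(t)^{R-1}$. This proves (b).

At $t=\alpha$, the only terms of $N(t)$ that have a pole are $2Y_G$ and $Y_H$, where $\alpha|G|=R-2$ and $H\gtrdot G$. These $Y_G$ all have the same simple pole, and the residue of $Y_H$ is $x(\alpha|H\setminus G|)$ times that of $Y_G$. Lemma~\ref{lem:poles}(a) now gives (c).
\end{proof}

\begin{smalltwo}
From $P\in\ZZ[y_1,\dots,y_k]$ one can compute an affine-linear map $a\colon\NN^l\to\ZZ_{>0}^{m+1}$ such that, for both $\U_{3,m+1}(a(z))$ and $\B(a(z))$, the only candidate that can cancel is $-1/a_0(z)$. The set of $z$ for which it cancels projects bijectively onto the set of zeros of $P$ in $\NN^k$.
\end{smalltwo}

\begin{proof}
Take $b_1,\dots,b_\mu$ from Lemma~\ref{lem:egypt}. Choose an affine function $a_0$ with even coefficients such that $a_0>2|b_i|$ on $\NN^l$ for all $i$. Let the list $a_1,\dots,a_m$ consist of two copies of each $a_0-b_i$ and of $2\mu-2$ copies of $a_0/2$. For $i\geq1$ we then have $2\leq a_i<3a_0/2$ and $a_i\neq a_0$. Moreover $a_1+\dots+a_m>5a_0$, and
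\begin{equation}\label{eq:egypt}
2+\sum_{i=1}^m x(a_i/a_0)=2+2\sum_{i=1}^\mu\Bigl(\frac{a_0}{b_i}-1\Bigr)+(2\mu-2)=2a_0\sum_{i=1}^\mu\frac1{b_i}.
\end{equation}
It suffices to show, for both families, that $-1/a_0$ cancels exactly when \eqref{eq:egypt} vanishes, and that every other candidate is a pole.

For $\U_{3,m+1}(a)$, the ratios of the connected flats are the numbers $1/a_i$ and $3/n$. The last is the smallest, so it gives a pole by Lemma~\ref{lem:poles}(c). With $x_i=x(a_it)$ we have
\[
N(t)=3+2\sum_ix_i+\sum_{i<j}x_ix_j .
\]
This has a double pole at $1/a_i$ for $i\geq1$, because the value $a_i$ occurs at least twice. Near $t=1/a_0$ it equals $x_0\,(2+\sum_{i\geq1}x_i)$ plus a regular function, as required.

The matroid $\B(a)$ is the case $R=4$, $g=1$ of Lemma~\ref{lem:book}, with $|G|=2a_0$ and with blocks $B_i$ of sizes $a_i$ that partition $E\setminus G$. The ratios are $1$, $1/a_0$, $3/(2a_0+a_i)$ and $4/n$. The last is again the smallest. Parts (b) and (c) of that lemma deal with the first two. Finally, let $H_i=G\cup B_i$. By the first part of the theorem, the zeta function of the restriction to $H_i$ has a pole at $-3/|H_i|$. No smaller connected flat has the ratio $3/|H_i|$, so $Y_{H_i}$ has a pole at $t=3/|H_i|$. The only other terms of $N(t)$ with a pole there are the $Y_{H_j}$ with $a_j=a_i$, and these are equal to $Y_{H_i}$. Hence $-3/|H_i|$ is a pole.
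\end{proof}

\subsection{The complexity of the cancellation problem}
The class $\CeP$ consists of the zero sets of $\mathsf{GapP}$ functions. These functions include all polynomial-time computable integer functions, and they are closed under exponentially long sums and polynomially long products \cite{FFK}.

\begin{hardagain}
The cancellation problem for matroids given by integer matrices lies in $\CeP$. It is $\CeP$-hard for the candidate $-r/n$ of simple connected matroids with $\gcd(r,n)=1$.
\end{hardagain}

\begin{proof}
Let $D(t)=\prod_{j=1}^r\prod_{i=1}^n(j-it)$. By \eqref{eq:words}, the product $D(t)\,\Ztop_\M(-t)$ is an exponentially long sum of integer polynomials, each computable in polynomial time. A candidate $-\alpha$ cancels if and only if this product vanishes at $\alpha$ to at least the same order as $D$. After clearing denominators, the sum of the squares of the relevant derivatives at $\alpha$ is a $\mathsf{GapP}$ function. This proves the first assertion. We prove the second in four steps.

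\emph{Step 1: a matroid with zero residue.} Let $R\geq5$ be odd, and put $m=3R-1$. Let $\T$ be the truncation to rank $R$ of the direct sum of a three-point line $L=\{h,f_1,f_2\}$ and $m$ coloops. Give $h$ the multiplicity $6(3R+1)$, and give the other $3R+1$ elements the multiplicity $4(R-2)$. These multiplicities $a$ have sum $n_0=2(2R-1)(3R+1)$, which is prime to $R$. So for $p=(R/n_0)\,a$, no nonempty proper subset has integer weight. Let $\tau$ be the common weight of the elements other than $h$, and put $\chi=x(\tau)$. Then
\[
\tau=\frac{2R(R-2)}{(2R-1)(3R+1)}\in\Bigl(\frac15,\frac13\Bigr),\qquad \chi=\frac{2R(R-2)}{(4R-1)(R+1)},\qquad x_h=-\frac{3R}{R+1}.
\]
Define a quadratic polynomial $V(u)$ by
\begin{equation}\label{eq:exact}
\frac{d}{du}\,\frac{u^{1-R}(1+\chi u)^{m+1}}{1-u}=\frac{u^{-R}(1+\chi u)^m\,V(u)}{(1-u)^2}.
\end{equation}
We claim that $V=(1-R)\,W_{\T|L}$. The constant term of $V$ is $1-R$. Its linear coefficient is $R+(2R+1)\chi$, which equals $(1-R)(x_h+2\chi)$ by the formulas above. A derivative has no residue at $u=1$, so $V'(1)=(R-m\tau)V(1)=p(L)V(1)$. The polynomial $W_{\T|L}$ satisfies the same relation by Lemma~\ref{lem:basic}(a). Since $p(L)\neq2$, this relation determines the quadratic coefficient, and the claim follows.

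By Lemma~\ref{lem:basic}(d), $(1-R)N_\T(p)$ is the residue of \eqref{eq:exact} at $u=0$. Hence $N_\T(p)=0$.

Suppose now that $\T$ is obtained from a matroid $\M$ by relaxing $\nu_0$ circuit-hyperplanes that avoid $h$ and $\nu_1$ that contain $h$. Lemma~\ref{lem:relax} gives
\[
N_\M(p)=\chi^{R-1}\Bigl(\nu_0\,\chi\,\frac{Q_0}{Q_0-1}+\nu_1\,x_h\,\frac{Q_1}{Q_1-1}\Bigr),\qquad Q_0=R(1-\tau),\quad Q_1=(2R+2)\tau .
\]
Here $Q_0,Q_1>1$ and $x_h<0<\chi$. So we can compute positive integers $\kappa_0$ and $\kappa_1$, bounded by a fixed polynomial in $R$, such that
\begin{equation}\label{eq:balance}
N_\M(p)=0\quad\Longleftrightarrow\quad\kappa_0\nu_0=\kappa_1\nu_1 .
\end{equation}

\emph{Step 2: from circuits to zero sums.} Let two Boolean circuits of total size $\sigma$ be given, with $s_0$ and $s_1$ satisfying assignments. We may assume that they have the same inputs. Add an input bit $\xi_1$ and the binary digits of an integer $j\geq0$. Build a circuit that accepts when $\xi_1=0$, $j<\kappa_1$ and the first circuit accepts, or when $\xi_1=1$, $j<\kappa_0$ and the second circuit accepts. This takes $O(\sigma+\log R)$ NAND gates, and we arrange that every input feeds a gate.

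A gate with inputs $\xi,\xi'$ and output $\xi''$ is expressed by the equation $\xi+\xi'+2\xi''=2+\eta$, where $\eta\in\{0,1\}$ is a new, uniquely determined variable. We also require the final output to be $1$. Choose an odd $R=O(\sigma)$ so large that there are at most $R-1$ variables, and add variables forced to be zero until there are exactly $R-1$. We obtain a system
\[
\xi_1c_1+\dots+\xi_{R-1}c_{R-1}=c_0,
\]
where $c_1,\dots,c_{R-1}$ are nonzero integer vectors. Among its solutions in $\{0,1\}^{R-1}$, exactly $\kappa_1s_0$ have $\xi_1=0$ and exactly $\kappa_0s_1$ have $\xi_1=1$.

Let $\mathbf e_1,\dots,\mathbf e_{R-1}$ be the standard basis of $\ZZ^{R-1}$. Consider the $3R+1$ distinct vectors
\[
(\mathbf e_i,0,0),\quad(\mathbf e_i,c_i,0)\quad(1\leq i<R),\qquad\Bigl(-\sum_i\mathbf e_i,\,-c_0,\,0\Bigr),\qquad(0,0,j)\quad(1\leq j\leq R+2).
\]
Label them by the elements of $\T$ other than $f_2$, so that $h$ labels $(\mathbf e_1,c_1,0)$ and $f_1$ labels $(0,0,1)$. The nonempty subsets with sum zero correspond bijectively to the solutions of the system. They have size $R$, they avoid the vectors $(0,0,j)$, and they contain $h$ exactly when $\xi_1=1$. Read the coordinates as signed digits, in a base larger than twice the sum of the absolute values of all entries. This gives distinct integers $\zeta_e$ with the same zero-sum subsets.

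\emph{Step 3: from zero sums to a matroid.} We use a well-known variant of the moment curve; see \cite{Eri}. Represent each $e\neq f_2$ by
\[
v_e=(1,\zeta_e,\dots,\zeta_e^{R-2},\zeta_e^{R}).
\]
The determinant of $R$ such vectors is a Vandermonde determinant times the sum of the $\zeta_e$. Represent $f_2$ by $v_h+\lambda v_{f_1}$, where the integer $\lambda$ exceeds Hadamard's bound for all these determinants. Call the resulting matroid $\M$.

No zero-sum set contains $f_1$. It follows that an $R$-set is dependent if and only if it contains $L$ or is a zero-sum set. Two zero-sum sets cannot differ by exchanging one element, so each is a circuit-hyperplane, and relaxing all of them gives $\T$. Any $R+1$ of the elements labelling the vectors $(0,0,j)$ form a spanning circuit, so $\M$ is connected. We have $\nu_0=\kappa_1s_0$ and $\nu_1=\kappa_0s_1$. By \eqref{eq:balance}, $N_\M(p)=0$ if and only if $s_0=s_1$.

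\emph{Step 4: removing the multiplicities.} Let $\M'$ be obtained from $\M(a)$ by replacing each of its $n_0$ elements by two elements in series. Explicitly, the $i$-th vector $v$ is replaced by $(v,\mathbf e_i)$ and $(0,\mathbf e_i)$ in $\ZZ^R\oplus\ZZ^{n_0}$. The whole matrix is computed in polynomial time. The matroid $\M'$ is simple and connected, with rank $r=R+n_0$ and size $n=2n_0$. These numbers are coprime, so no proper flat has ratio $r/n$. Since $2(1-r/n)=1-R/n_0$, Lemma~\ref{lem:series} shows that $N_{\M'}(r/n,\dots,r/n)$ is a nonzero multiple of $N_\M(p)$. By Lemma~\ref{lem:poles}(b), the candidate $-r/n$ of $\M'$ cancels if and only if $s_0=s_1$.
\end{proof}

\subsection{Prescribed cancellation}
The condition in Lemma~\ref{lem:book}(c) is linear in the number of blocks, and we can solve it for several candidates simultaneously.

\begin{patternagain}
Let $\varnothing\neq\mathcal S\subseteq\mathcal C\subset\QQ\cap(0,1)$, with $\mathcal C$ finite. There is a simple connected matroid, representable over $\QQ$, with set of candidates $-(\mathcal C\cup\{1,\beta,\gamma\})$ for some $0<\gamma<\beta<\min\mathcal C$, for which exactly the candidates in $-\mathcal S$ cancel.
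\end{patternagain}

\begin{proof}
For $\alpha\in\mathcal C$, let $u_\alpha$ be its numerator and put $g_\alpha=2u_\alpha^2$. Let $g=\sum_\alpha g_\alpha$ and $\Pi=4\,(2|\mathcal C|)!\,\prod_\alpha u_\alpha$. Choose $R\geq\max(4,2g)$ such that each $h_\alpha=(R-2)/\alpha$ is an integer multiple of $\Pi$.

Next we choose a large integer $K$ such that, with $b_\alpha=K-h_\alpha$, the numbers $\binom{b_\alpha}2$ are pairwise coprime and prime to $\Pi$. The second condition holds if $K\equiv2\pmod\Pi$. A prime dividing two of these numbers divides one of the finitely many nonzero integers $h_\alpha-h_{\alpha'}+\delta$, where $\alpha\neq\alpha'$ and $\delta\in\{0,\pm1\}$. If such a prime does not divide $\Pi$, then it exceeds $2|\mathcal C|$, so modulo it we can make $K$ differ from all $h_\alpha$ and $h_\alpha+1$. Hence $K$ exists, and we take it so large that $\beta=(R-1)/K<\min\mathcal C$. Then $b_\alpha>1/\alpha>1$.

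By the Chinese remainder theorem, there are arbitrarily large $n$ such that $\binom{b_\alpha}2$ divides the integer $u_\alpha\,(n-2-(R-4)/\alpha)$ for all $\alpha\in\mathcal S$. For such $n$ put
\[
j_\alpha=\Bigl(n-2-\frac{R-4}{\alpha}\Bigr)\frac{b_\alpha-1/\alpha}{b_\alpha(b_\alpha-1)} .
\]
Then $g_\alpha j_\alpha$ is a positive integer, and $j_\alpha b_\alpha\leq\theta n$ for some $\theta<1$ that does not depend on $n$.

In a set $E$ of size $n$, choose a disjoint family $\mathcal G$ with $g_\alpha$ members of size $h_\alpha$ for each $\alpha\in\mathcal C$. Reserve $R+1$ further elements, which will lie in no block. If $\alpha\notin\mathcal S$, the members of size $h_\alpha$ get no blocks. If $\alpha\in\mathcal S$, they get $g_\alpha j_\alpha$ blocks of size $b_\alpha$ in total, with at most $j_\alpha+1$ for each member.

For large $n$ these blocks can be chosen greedily, one element at a time, so as to satisfy the hypotheses of Lemma~\ref{lem:book}. Indeed, a new element of a block of $G$ must avoid the at most $\theta n+K$ elements already in blocks of $G$. It must also avoid $\bigcup\mathcal G$, the reserved elements, and the other blocks that meet the current one. These account for at most $gK+R+1+gK^2$ elements.

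Take the matroid given by Lemma~\ref{lem:book}, with $n$ so large that $\gamma=R/n<\beta$. Every set $G\cup B$ has size $K$, so the candidates are as stated. The numbers $-\beta$ and $-\gamma$ are poles by Lemma~\ref{lem:poles}(c), and $-1$ is a pole by Lemma~\ref{lem:book}(b). A member of $\mathcal G$ of size $h_\alpha$ with $j$ blocks contributes
\[
2+(n-h_\alpha-jb_\alpha)\,x(\alpha)+j\,x(\alpha b_\alpha)=x(\alpha)\Bigl(n-2-\frac{R-4}{\alpha}-j\,\frac{b_\alpha(b_\alpha-1)}{b_\alpha-1/\alpha}\Bigr)
\]
to the sum in Lemma~\ref{lem:book}(c). If $\alpha\notin\mathcal S$, then $j=0$ and all contributions are positive. If $\alpha\in\mathcal S$, then the average value of $j$ is $j_\alpha$ and the sum is zero.
\end{proof}

\section{Final remarks}

\subsection{The matrix of Ferroni and Vecchi}
In \cite[Corollary~4.2]{FV} the zeta function is written as $e_\varnothing^T(\mathbf I+sA)^{-1}\mathbf 1$. Here $A$ is an upper triangular matrix indexed by the flats, with diagonal entry $|F|/\rk F$ at a nonempty flat $F$ and $0$ at the empty flat. The authors ask whether the generalized eigenspaces of $A$ give a concrete solution of the cancellation problem.

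If $\gcd(r,n)=1$, then $n/r$ is a simple eigenvalue of $A$, with left eigenvector $e_E$. So $-r/n$ is a pole if and only if the right eigenvector has a nonzero coordinate at the empty flat. Theorem~\ref{thm:hard} shows that testing whether this one coordinate vanishes is already as hard as the whole problem.

\subsection{A reduced arrangement in four variables}
The results of \cite{BSY} and its appendix do not settle whether $-r/n$ can cancel for a reduced indecomposable arrangement of rank $4$. It can, for instance for
\[
y\,(x+y)\prod_{j=1}^4(z+jy+j^2x)\prod_{j=1}^{12}(w+jx).
\]
Let $S$ be the set of the first six factors, $F$ the set of the last twelve, and $H=F\cup\{y,x+y\}$. The proper connected flats are the points, $F$, $H$ and $S$, and none has ratio $4/18$. At $t=2/9$ we have $x(t)=2/7$, and \eqref{eq:rec} gives $Y_F=-88/7$, $Y_H=64/49$ and $Y_S=32/49$. The flats of rank $3$ are $H$, $S$, four sets $F\cup\{e\}$, and $168$ independent triples. By Lemma~\ref{lem:basic}(a), $N(2/9)$ is the right side of \eqref{eq:rec} for the ground set. Thus
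\[
N(2/9)=\frac29\Bigl(4\cdot\frac{64}{49}+12\cdot\frac{32}{49}-4\cdot5\cdot\frac{176}{49}+168\cdot15\cdot\frac{8}{343}\Bigr)=0 .
\]

\begin{remark}
Our results concern the topological zeta function only. A candidate that cancels in it may still be a pole of the motivic zeta function. They also leave room for useful criteria in special classes of matroids. We do not know whether Theorem~\ref{thm:hard} holds for graphic matroids, or whether the candidate $-1/a_0$ in Theorem~\ref{thm:small} can be replaced by $-3/n$ for suitable arrangements in $\CC^3$.
\end{remark}

\end{document}
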